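\documentclass[10pt,a4paper]{article}
\usepackage{amsfonts,amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\bG}{\mathbf G}
\newcommand{\bH}{\mathbf H}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fu}{\mathfrak u}
\newcommand{\bs}{\backslash}
\newcommand{\W}{{\textstyle\bigwedge}}
\newenvironment{pf}{\noindent{\it Proof.}}{~$\Box$\bigskip}

\title{A short proof of the automorphic Lefschetz properties for orthogonal and unitary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{footnotesize}
\begin{center}{\bf Abstract}\end{center}
Bergeron proved two Lefschetz theorems for compact arithmetic manifolds of type $O(p,q)$. In low degree, their cohomology injects into that of the totally geodesic submanifolds of types $O(p,q-1)$ and $O(p-1,q)$, and the Gysin maps of these submanifolds are injective. We give a short proof which uses no theta correspondence, no branching law and no $L^2$-cohomology. The first theorem follows by comparing one Rayleigh quotient with the Dirac inequality. The second follows from one application of Stokes' formula in a tube, and we obtain it in a slightly larger range of degrees. The groups $U(p,q)$ and $O(2,n)$ are also treated.
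\end{footnotesize}

\tableofcontents

\section{Introduction}

Let $Y$ be a smooth hyperplane section of a smooth projective variety $M$ of dimension $n$. By the theorems of Lefschetz, the restriction $H^k(M)\to H^k(Y)$ is injective when $k\le n-1$, and the Gysin map $H^k(Y)\to H^{k+2}(M)$ is injective when $k\le n-2$.\footnote{Coefficients are complex throughout.} Bergeron \cite{B} showed that both statements have counterparts for arithmetic manifolds of type $O(p,q)$, although these carry no natural complex structure in general. Our purpose is to give a short proof of his theorem.

\subsubsection*{The objects}

Let $\bG$ be a connected reductive anisotropic $\Q$-group, almost simple modulo its centre. We write $\bG^{\rm nc}=O(p,q)$ (resp.\ $U(p,q)$) if $\bG(\R)^0$ is isogenous to the product of a compact group and $G=SO_0(p,q)$ (resp.\ $SU(p,q)$). Let $X=G/K$ be the symmetric space. Each congruence subgroup $\Gamma\subset\bG(\Q)$ gives a compact quotient $M=\Gamma\bs X$, and $H^*(Sh^0\bG)$ denotes the direct limit of the groups $H^*(M)$.

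Let $\bH\subset\bG$ be a $\Q$-subgroup of the same kind whose noncompact part is embedded in the standard way, and let $X_H\subset X$ be its symmetric space. We only use levels $\Gamma$ that are torsion-free, with $\Gamma\subset\bG(\R)^0$ and $\Gamma\cap\bH(\Q)\subset\bH(\R)^0$. Every small enough level has these properties \cite[\S2.0]{De}.

\subsubsection*{The two maps}

For $g\in\bG(\Q)$, translation by $g$ induces an immersion
$$j_g:Y_g=(\bH(\Q)\cap g^{-1}\Gamma g)\bs X_H\longrightarrow M .$$
In the limit, the maps $j_g^*$ define the {\it virtual restriction}
$${\rm Res}_{\bH}:H^k(Sh^0\bG)\longrightarrow\prod_{g\in\bG(\Q)}H^k(Sh^0\bH).$$

Put $\Lambda=\Gamma\cap\bH(\Q)$ and $Y=\Lambda\bs X_H$, and let $c$ be the codimension of $X_H$. The map ``cup-product with $[Sh^0\bH]$'' is given by the Gysin maps $j_*:H^k(Y)\to H^{k+c}(M)$. As in \cite[\S8.3]{B}, its injectivity means the following: for every $\Gamma$ there is a congruence subgroup $\Gamma'$, with $\Lambda\subset\Gamma'\subset\Gamma$, such that $j_*:H^k(Y)\to H^{k+c}(\Gamma'\bs X)$ is injective. By transfer, a nonzero class on $Y$ then has nonzero image at every level contained in $\Gamma'$.

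\subsubsection*{Statement of the results}

\begin{thm}\label{opq}
Suppose that $\bG^{\rm nc}=O(p,q)$, $\bH_1^{\rm nc}=O(p,q-1)$ and $\bH_2^{\rm nc}=O(p-1,q)$, with $p,q\ge3$.
\begin{enumerate}
\item The map ${\rm Res}_{\bH_1}\times{\rm Res}_{\bH_2}$ is {\bf injective} in degrees $k\le p+q-4$.
\item Cup-product with $[Sh^0\bH_1]$ is {\bf injective} in degrees $k\le\min(q-4,(q-p)/2)$. The same holds for $\bH_2$ with $p$ and $q$ exchanged.
\end{enumerate}
\end{thm}

This contains the main theorem \cite[Th\'eor\`eme 1.4]{B}, whose second point assumes $k\le(q-p-3)/2$. Its Hermitian companions \cite[Th\'eor\`emes 1.3 and 1.5]{B} need little extra work, so we include them.

\begin{thm}\label{herm}
\begin{enumerate}
\item Suppose that $\bG^{\rm nc}=U(p,q)$, $\bH_1^{\rm nc}=U(p,q-1)$ and $\bH_2^{\rm nc}=U(p-1,q)$, with $p,q\ge2$. Then ${\rm Res}_{\bH_1}\times{\rm Res}_{\bH_2}$ is {\bf injective} for $k<p+q-1$. Cup-product with $[Sh^0\bH_1]$ (resp.\ $[Sh^0\bH_2]$) is {\bf injective} for $k<q-1$ (resp.\ $k<p-1$).
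\item Suppose that $\bG^{\rm nc}=O(2,n)$ and $\bH^{\rm nc}=O(2,n-1)$, with $n\ge3$. Then ${\rm Res}_{\bH}$ is {\bf injective} for $k\le n-1$, and cup-product with $[Sh^0\bH]$ is {\bf injective} for $k\le n-2$.
\end{enumerate}
\end{thm}

In \cite{B}, the first point of Theorem \ref{opq} is proved by the method of Burger--Sarnak \cite{BS} and Harris--Li \cite{HL}. This requires Vogan's isolation theorem \cite{Vo} and a branching theorem for cohomological representations, which is obtained from Li's work on the theta correspondence \cite{Li}. The second point uses isolation again, together with Wang's dual forms \cite{Wa}, Poincar\'e series, heat kernels in towers of coverings, and a computation of $L^2$-cohomology based on \cite{DX}. Bergeron later gave a simpler proof of the isolation theorem \cite{Bisol}. We know of no later simplification of the other steps. Related work \cite{Co,SV} also proceeds through branching laws.

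Here these other steps are replaced by two direct computations.
\begin{itemize}
\item Suppose that all the restrictions of a harmonic form are exact. Then one of its coefficients has a large Rayleigh quotient for the Casimir operator of the subgroup. We compute this quotient exactly and find that it is small (Proposition \ref{ray}). This replaces \cite[\S5]{B}.
\item Suppose that a Gysin class vanishes. Then its Thom representative has a primitive of controlled norm. Stokes' formula excludes this when $Y$ has a wide embedded tube (Proposition \ref{tube}). This replaces \cite[\S\S6, 7]{B}.
\end{itemize}
The general strategy, which combines a spectral gap with Hecke averaging or with wide tubes, is that of \cite{BS,HL,BIRMN,B}. Apart from textbook material we use two classical results, due to Kumaresan and Parthasarathy and recalled in \S2. Both are also used in \cite{B}. Our proof of the restriction statements of Theorem \ref{herm} condenses arguments of Venkataramana \cite{Ve} and Bergeron \cite{Btent}, and we claim no novelty for it.

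\section{Cohomological representations}

Let $\mathfrak g=\mathfrak k\oplus\fp$ be the complexified Cartan decomposition; real forms carry the index $0$. Thus $\fp_0={\rm Hom}(\mathbb F^q,\mathbb F^p)$, with $\mathbb F=\R$ or $\C$. The form $\frac12{\rm tr}(AB)$ defines the metric of $X$ and the Casimir operator $\Omega$, and identifies $\fp$ with its dual.

A $k$-form on a compact quotient $\Gamma\bs X$ is a $K$-map $\omega:\W^k\fp\to C^\infty(\Gamma\bs G)$. We call its values the {\it coefficients} of $\omega$, and the $K$-types of its image the {\it $K$-types of $\omega$}. Recall from \cite[Ch.~II]{BW} that $\Delta\omega=-\Omega\circ\omega$ (Kuga's lemma), and that
$$d\beta(A_0\wedge\dots\wedge A_k)=\sum_j(-1)^jA_j\,\beta(A_0\wedge\dots\widehat{A_j}\dots\wedge A_k)\qquad(A_j\in\fp).$$
In particular,
\begin{equation}\label{adj}
\mbox{each $K$-type of $d\beta$ occurs in $\fp\otimes\tau$ for some $K$-type $\tau$ of $\beta$.}
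\end{equation}

Fix a Cartan subalgebra $\mathfrak t_0$ of $\mathfrak k_0$ and positive roots for $\mathfrak k$, with half-sum $\rho_c$. A dominant $Z\in\sqrt{-1}\,\mathfrak t_0$ defines $\fq=\fl\oplus\fu$, where $\fl$ is the kernel of ${\rm ad}\,Z$ and $\fu$ is the sum of its positive eigenspaces. Let $L$ be the centralizer of $Z$ in $G$, and put $R=\dim(\fu\cap\fp)$. A generator $e(\fq)$ of $\W^R(\fu\cap\fp)$ is the highest weight vector of a $K$-type $V(\fq)$. We call these $K$-types {\it cohomological}. The dual of $V(\fq)$ is the type attached to the dominant conjugate of $-Z$.

\begin{thm}[Kumaresan \cite{Ku}; see also \cite{VZ}]\label{kum}
If a $K$-type occurs both in $\W\fp$ and in an irreducible unitary representation of $G$ killed by $\Omega$, then it is cohomological.
\end{thm}

\begin{thm}[Parthasarathy \cite{Pa}; see {\cite[Lemma 4.2]{VZ}}]\label{dirac}
Let $\sigma$ be an irreducible unitary representation of $G$ containing the $K$-type of highest weight $\chi$. Let $\rho_n$ be the half-sum of the weights of $\fp$ that are positive on a given generic dominant element of $\sqrt{-1}\,\mathfrak t_0$. Let $\gamma$ be the dominant conjugate of $\chi-\rho_n$ under the Weyl group of $K$. Then
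$$-\sigma(\Omega)\ \ge\ \|\rho_n+\rho_c\|^2-\|\gamma+\rho_c\|^2 .$$
\end{thm}

By Theorem \ref{kum}, the $K$-types of a harmonic form are cohomological. Viewed as a function $\Gamma\bs G\to\W^k\fp$, a harmonic $k$-form therefore takes its values in the sum $\mathcal W^k$ of the cohomological isotypic components.

The largest eigenvalue of $Z$ on $\W\fp$ has eigenspace $e(\fq)\wedge\W(\fl\cap\fp)$, and $L\cap K$ acts on $e(\fq)$ by a character. Hence every highest weight vector of type $V(\fq)$ in $\W^k\fp$ has the form
\begin{equation}\label{hw}
e(\fq)\wedge\zeta,\qquad\zeta\in\big(\W^{k-R}(\fl\cap\fp)\big)^{L\cap K}.
\end{equation}
In particular $k\ge R$.

Let $H_1$ (resp.\ $H_2$) be the identity component of the stabilizer in $G$ of the last coordinate line of $\mathbb F^q$ (resp.\ $\mathbb F^p$). Let $\Theta_1$ (resp.\ $\Theta_2$) be the $K$-average of the volume form of the normal space to $X_{H_1}$ (resp.\ $X_{H_2}$). If ${\rm ev}_v:\fp_0\to\mathbb F^p$ denotes evaluation at $v\in\mathbb F^q$, then
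\begin{equation}\label{theta}
\Theta_1=\int_{|v|=1}{\rm ev}_v^*({\rm vol})\,dv .
\end{equation}
Both forms are killed by $Z$. So multiplying (\ref{hw}) by one of them amounts to multiplying $\zeta$ by its restriction to $\fl\cap\fp$.

\subsection{Unitary groups}

The following lemma is needed only for Theorem \ref{herm}.

\begin{lem}\label{U}
Let $G=SU(p,q)$, with $p,q\ge1$. The form $\Theta_1$ is a nonzero multiple of the top Chern form of the homogeneous bundle with fibre $\C^p$. Let $\xi\in\mathcal W^k$ be nonzero. If $\Theta_1\wedge\xi=0$, then $k\ge q$. If moreover $\Theta_2\wedge\xi=0$, then $k\ge p+q-1$.
\end{lem}

\begin{pf}
The algebra $(\W\fp)^K$ is the cohomology of the compact dual $\widehat X$, a Grassmannian. For invariant $\eta$, the integral $\int_{\widehat X}\eta\wedge\Theta_1$ is a fixed nonzero multiple of $\int_{\widehat X_{H_1}}\eta$. The submanifold $\widehat X_{H_1}$ is the zero set of a transverse section of the dual tautological bundle, which gives the first claim. Likewise, $\Theta_2$ is a nonzero multiple of the top Chern form of the quotient bundle.

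For the other claims we may assume that $\xi$ has the form (\ref{hw}). The eigenvalues of $Z$ divide the rows and columns of the $p\times q$ rectangle into diagonal blocks $p_t\times q_t$, where $p_t$ or $q_t$ may be zero. Exactly $R$ boxes lie outside the blocks. The element $\zeta$ is a cohomology class on the product of the corresponding Grassmannians. This cohomology has a basis of Schubert classes, indexed by families of Young diagrams $\nu_t\subset p_t\times q_t$.

By Pieri's rule \cite{Fu}, and up to a nonzero scalar, $\Theta_1$ adds a full column to each $\nu_t$, and gives zero if this is impossible. The form $\Theta_2$ does the same with rows. So both kernels are spanned by basis elements. Given a basis element of degree $k-R$, mark the boxes outside the blocks and the boxes of the $\nu_t$. This marks $R+\sum|\nu_t|\le k$ boxes. If $\Theta_1$ kills the element, a whole row of the rectangle is marked. If $\Theta_2$ kills it, a whole column is marked.
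\end{pf}

\subsection{Orthogonal groups}

Let $G=SO_0(p,q)$, so that $K=SO(p)\times SO(q)$ and $\fp=\C^p\otimes\C^q$. Let $f_1,\dots,f_q$ be the standard basis of $\R^q$, and let $X_{a\nu}$ ($a\le p$, $\nu\le q$) be the standard orthonormal basis of $\fp_0$. Let $x_1,\dots,x_{[p/2]}$ and $y_1,\dots,y_{[q/2]}$ be the usual orthonormal basis of weights, where $y_j$ corresponds to the plane $\langle f_{2j-1},f_{2j}\rangle$.

For $2i<q$, let $Z_i$ be the element on which $y_1,\dots,y_i$ equal $1$ and the other coordinates vanish. We write $e_i$ and $V_i$ for the corresponding $e(\fq)$ and $V(\fq)$. Then $R=pi$, the type $V_i$ has highest weight $p(y_1+\dots+y_i)$, and $SO(p)$ acts trivially on it. The vector $e_i$ involves only the $X_{a\nu}$ with $\nu\le2i$. Those with $\nu>2i$ span $\fl\cap\fp$.

\begin{lem}\label{list}
Let $p,q\ge3$ and $k\le p+q-4$. A cohomological $K$-type of $\W^k\fp$ is of one of three kinds.
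\begin{enumerate}
\item It is $V_i$ for some $i\ge0$. If $i\ge1$, then $0\le k-pi\le q-2i-2$.
\item It is the analogue of a $V_i$ with $p$ and $q$ exchanged.
\item It is {\rm exceptional}: $p$ and $q$ are even, $\min(p,q)=4$, $k=R=p+q-4$, and $L=U(p/2,q/2)$. Its highest weight has coefficients $q/2$ on $x_1$ and $p/2$ on $y_1$.
\end{enumerate}
Multiplication by $\Theta_1$ is injective on the exceptional isotypic components of $\W^k\fp$.
\end{lem}

\begin{pf}
Let $a$ and $b$ be the numbers of positive eigenvalues of $Z$ on $\C^p$ and $\C^q$, counted with multiplicity. If $a=0$, then $R=pb\le k$ and we are in the first case with $i=b$, because
$$p+q-4-pi=q-2i-2-(p-2)(i-1).$$
The case $b=0$ is symmetric, so assume $a,b\ge1$. Then $\dim(\fl\cap\fp)\le(p-2a)(q-2b)+2ab$, with equality only if all the positive eigenvalues coincide. Since $2R=pq-\dim(\fl\cap\fp)$, we get $R\ge aq+bp-3ab$. If $a=1$, this gives $R\ge q+b(p-3)\ge p+q-3$, which is impossible. Likewise $b\ne1$. Now
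$$aq+bp-3ab-(p+q-4)=(a-2)(b-2)+(a-1)(q-2b)+(b-1)(p-2a).$$
The three terms on the right are nonnegative, so they all vanish, and all the positive eigenvalues coincide. Thus $Z$ is proportional to a complex structure $J$ on $\R^p\oplus\R^q$, and we are in the third case.

In that case $\zeta$ is a scalar in (\ref{hw}), so we must show that $\Theta_1$ restricts nontrivially to $\fl\cap\fp_0$. This is the space of $J$-linear maps, on which every ${\rm ev}_v$ is complex linear and surjective. Up to a common sign, the forms ${\rm ev}_v^*({\rm vol})$ are therefore nonzero positive forms of type $(p/2,p/2)$. Their average (\ref{theta}) is nonzero.
\end{pf}

\noindent{\bf Remark.} Such lists appear in \cite[\S8.2]{B} and \cite[\S5]{BMM}. The list in the arXiv version of \cite{B} omits the exceptional types. They must be dealt with to reach the degree $p+q-4$.

\section{Spectral gaps for exact forms}

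In both propositions below we look at a $K$-type of a primitive of the form and use (\ref{adj}). This idea comes from \cite[\S4.2]{B} and \cite[\S1]{Bisol}. The first proposition is a weak form of the isolation theorem.

\begin{prop}\label{gap}
Let $p,q\ge3$ and $m\le p+q-4$. There is an $\varepsilon>0$ such that, on every compact quotient of the symmetric space of $SO_0(p,q)$, the eigenvalues of $\Delta$ on exact $m$-forms are at least $\varepsilon$.
\end{prop}

\begin{pf}
Otherwise there are compact quotients and $(m-1)$-forms $\beta_n$ on them with $d\beta_n\ne0$, $\Delta\beta_n=\lambda_n\beta_n$ and $\lambda_n\to0$. By (\ref{adj}), after passing to a subsequence, there are fixed $K$-types $\tau$ of $\beta_n$ and $\tau'$ of $d\beta_n$ with $\tau'\subset\fp\otimes\tau$.

We claim that $\tau$ is cohomological. Choose coefficients $v_n$ of type $\tau$ and norm $1$. We have $\Omega v_n=-\lambda_nv_n$, and the Casimir operator of $K$ acts on $v_n$ by a fixed scalar. Hence $\|Av_n\|$ is bounded for each $A\in\mathfrak g$. By Ascoli's theorem, a subsequence of the functions $g\mapsto\langle gv_n,v_n\rangle$ converges locally uniformly. The limit $\varphi$ is positive definite and of type $\tau$, with $\varphi(1)=1$ and $\Omega\varphi=0$. The associated unitary representation contains $\tau$ and is killed by $\Omega$. The same then holds for some irreducible representation in its direct integral decomposition, and Theorem \ref{kum} proves the claim. The same argument applies to $\tau'$.

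Since $m-1<p+q-4$, Lemma \ref{list} shows that $\tau$ is trivial on one factor of $K$, say $SO(p)$. The highest weight of $\tau'$ then has coefficient $1$ on $x_1$. But in Lemma \ref{list} this coefficient is $0$, $q$, or $q/2\ge2$.
\end{pf}

\begin{prop}\label{explicit}
Let $p\ge3$, $i\ge1$ and $n\ge2i+1$. Let $\eta$ be a closed form of degree $pi$ on a compact quotient of the symmetric space of $SO_0(p,n)$. If the coefficient $v=\eta(e_i)$ is orthogonal to $\ker\Omega$, then
$$-\langle\Omega v,v\rangle\ \ge\ (p+n-2i-1)\,\|v\|^2 .$$
\end{prop}

\begin{pf}
Expand $\eta=\sum\eta_\lambda$ in eigenforms of $\Delta$. They are closed, and $\eta_0(e_i)=0$. It suffices to show that $\eta_\lambda(e_i)\ne0$ implies $\lambda\ge p+n-2i-1$.

For such a $\lambda$ we have $\eta_\lambda=d\beta$ with $\Delta\beta=\lambda\beta$, and $V_i$ is a $K$-type of $d\beta$. By (\ref{adj}) and the self-duality of $\fp$, the form $\beta$ has a $K$-type contained in $\fp\otimes V_i$. Its highest weight $\chi$ is the sum of $x_1+p(y_1+\dots+y_i)$ and a weight of $\C^n$. As $\beta$ has degree $pi-1$, the coefficients of $y_1,\dots,y_i$ in $\chi$ add up to at most $pi-1$. Since $\chi$ is dominant, this forces
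$$\chi=x_1+p(y_1+\dots+y_i)-y_i .$$
Some irreducible unitary representation with $\Omega=-\lambda$ contains this $K$-type. We apply Theorem \ref{dirac} to it, with the ordering
$$y_1>\dots>y_i>x_1>\dots>x_{[p/2]}>y_{i+1}>\dots>y_{[n/2]}>0 .$$
Put $m=n-2i\ge1$, and let $\epsilon\in\{0,1\}$ be the parity of $p$. Then
$$\rho_n=\tfrac m2\sum_ax_a+\tfrac p2\sum_{j\le i}y_j+\tfrac\epsilon2\sum_{j>i}y_j,\qquad
\rho_c=\sum_a(\tfrac p2-a)x_a+\sum_j(\tfrac n2-j)y_j .$$
To get $\gamma$, take the absolute values of the coordinates of $\chi-\rho_n$ and sort them within each factor of $K$. A sign may remain on the last coordinate of an even orthogonal factor, but it is irrelevant because $\rho_c$ vanishes there. Since $\frac p2-1\ge\frac\epsilon2$, the result differs from $\rho_n$ in at most two places. The last $x$-coordinate becomes $|\frac m2-1|\le\frac m2$, and the $y_i$-coordinate drops by $1$. The $y_i$-coordinate of $\rho_n+\rho_c$ is $\frac{p+m}2$. Hence
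$$\lambda\ge\Big(\frac{p+m}2\Big)^2-\Big(\frac{p+m}2-1\Big)^2=p+m-1,$$
as required.
\end{pf}

\section{Restriction of a cohomological vector}

In this section $G=SO_0(p,q)$, and $\Omega_H$ is the Casimir operator of $H=H_1=SO_0(p,q-1)$.

\begin{prop}\label{ray}
Let $i\ge1$ and $q\ge2i+2$, and let $\Gamma\subset G$ be a cocompact lattice. If $u\in C^\infty(\Gamma\bs G)$ is a highest weight vector of type $V_i$ with $\Omega u=0$, then
$$-\langle\Omega_Hu,u\rangle=\frac{pi(i+1)}{2p+q}\,\|u\|^2 .$$
\end{prop}

\begin{pf}
Assume $\|u\|=1$. The elements $L_{\mu\nu}=[X_{a\mu},X_{a\nu}]$ do not depend on $a$, and for $\mu<\nu$ they form the standard basis of $\mathfrak{so}(q)$. On $SO(p)$-invariant vectors,
$$\Omega=\sum_{a,\nu}X_{a\nu}^2+C,\qquad\mbox{where } C=-\sum_{\mu<\nu}L_{\mu\nu}^2 .$$
On the representation of highest weight $\sum\chi_jy_j$, the operator $C$ is the scalar $\sum\chi_j(\chi_j+q-2j)$. On $V_i$ this equals $pis$, where $s=p+q-i-1$. Put
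$$A_\nu=\sum_a\|X_{a\nu}u\|^2,\qquad\ell_\nu=\sum_\mu\|L_{\nu\mu}u\|^2 .$$
Since $\Omega u=0$, we have
\begin{equation}\label{sums}
\sum_\nu A_\nu=pis,\qquad\sum_\nu\ell_\nu=2pis,\qquad-\langle\Omega_Hu,u\rangle=\ell_q-A_q .
\end{equation}
Like $e_i$, the vector $u$ is also a highest weight vector for $SO(q-1)$, of the same weight. Subtracting the two Casimir eigenvalues gives $\ell_q=pis-pi(s-1)=pi$. It remains to find $A_q$.

Let $V\cong V_i$ be the module generated by $u$. Define $SO(q)$-maps on $\C^q\otimes V$ by
$$T_a(f_\nu\otimes v)=X_{a\nu}v,\qquad P=\sum_aT_a^*T_a,\qquad B(f_\nu\otimes v)=\sum_\mu f_\mu\otimes L_{\nu\mu}v .$$
Here $B$ is the conformal weight operator familiar from Weitzenb\"ock formulas \cite{SW}. On $\C^q\otimes V$ we have $C=(q-1)+pis+2B$. This module is multiplicity-free. Its highest weights are obtained from that of $V$ by adding $y_1$, $y_{i+1}$ or $-y_i$, and also $-y_{i+1}$ when $q=2i+2$. So $B$ and $P$ are scalar on each summand. In the three cases $y_1$, $\pm y_{i+1}$, $-y_i$, the value of $B$ is $p$, $-i$, $-s$ respectively.

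Let $\xi_\nu=f_\nu\otimes u$. Then $\langle P\xi_\nu,\xi_\nu\rangle=A_\nu$, and
\begin{align*}
\sum_\nu\langle PB\xi_\nu,\xi_\nu\rangle&=-\sum_{a,\mu,\nu}\langle X_{a\nu}X_{a\mu}L_{\nu\mu}u,u\rangle\\
&=-\sum_a\sum_{\nu<\mu}\langle[X_{a\nu},X_{a\mu}]L_{\nu\mu}u,u\rangle=p\,\langle Cu,u\rangle=p\sum_\nu A_\nu .
\end{align*}
The nonnegative operator $P(p-B)$ therefore kills every $\xi_\nu$. These vectors generate $\C^q\otimes V$, so $P(p-B)=0$. Thus $P$ vanishes outside the summand where $B=p$, that is,
$$P=\kappa\,(B+i)(B+s)$$
for a constant $\kappa$. Since $\langle B\xi_\nu,\xi_\nu\rangle=0$ and $\|B\xi_\nu\|^2=\ell_\nu$, we obtain $A_\nu=\kappa(\ell_\nu+is)$. Summing over $\nu$ and using (\ref{sums}) gives $\kappa=p/(2p+q)$. Finally,
$$\ell_q-A_q=pi-\frac{pi(p+s)}{2p+q}=\frac{pi(i+1)}{2p+q},$$
which is the stated value.
\end{pf}

\section{Geometry of a tube}

We keep $G$ and $H$ as in \S4, with $p,q\ge3$. Let $Y=\Lambda\bs X_H$ be a compact manifold, where $\Lambda\subset H$. On $\Lambda\bs X$, let $t$ be the distance to $Y$ and $\pi$ the orthogonal projection onto $Y$. Put $T_r=\{t<r\}$.

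\begin{prop}\label{tube}
Let $k\le\min(q-4,(q-p)/2)$. There is an $r>0$, depending only on $Y$, with the following property. If $T_r$ embeds isometrically in a compact oriented quotient $M$ of $X$, then $j_*:H^k(Y)\to H^{k+p}(M)$ is injective.
\end{prop}

\begin{pf}
The normal exponential map identifies $\Lambda\bs X$ with the normal bundle of $Y$. Every unit normal vector is conjugate under $H$ to $X_{1q}$. The operator $({\rm ad}\,X_{1q})^2$ equals $1$ on the $q-1$ tangent vectors $X_{1\nu}$ ($\nu<q$) and on the $p-1$ normal vectors $X_{aq}$ ($a>1$). It vanishes on the other basis vectors. By the Jacobi equation, at distance $t$ the former directions are stretched by $\cosh t$, the unit normal sphere is scaled by $\sinh t$, and the other directions keep their length. The volume density is thus $\sinh^{p-1}t\,\cosh^{q-1}t$.

Let $\alpha$ be a real harmonic $k$-form on $Y$ with $\|\alpha\|=1$, and consider the closed form $\psi=\pi^*(*\alpha)$. In an orthonormal coframe, each monomial of $*\alpha$ omits only $k$ covectors. So it contains at least $q-1-k$ of those dual to the stretched directions. Hence $|\psi|\le(\cosh t)^{-(q-1-k)}\,|\alpha|\circ\pi$, and
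\begin{equation}\label{slice}
\int_{\partial T_t}|\psi|^2\ \le\ {\rm vol}(S^{p-1})\,(\cosh t)^{p-q+2k}\ \le\ {\rm vol}(S^{p-1}).
\end{equation}

Fix a Thom form $U$ of $Y$ with compact support in $T_1$. Up to sign, $\Phi=U\wedge\pi^*\alpha$ represents $j_*[\alpha]$, and $\|\Phi\|\le c_Y$ for a constant depending only on $Y$. Suppose that $r>1$ and $j_*[\alpha]=0$. As $k+p\le p+q-4$, Proposition \ref{gap} gives $\Phi=d\beta$ on $M$, with $\|\beta\|\le\varepsilon^{-1/2}c_Y$. Let $\phi(t)$ be equal to $1$ on $[0,1]$, affine on $[1,r]$, and zero for $t\ge r$. By Stokes' formula and (\ref{slice}),
$$1=\Big|\int_M\Phi\wedge\phi\,\psi\Big|=\Big|\int_M\beta\wedge d\phi\wedge\psi\Big|\le\frac{c_Y}{\sqrt\varepsilon}\left(\frac{{\rm vol}(S^{p-1})}{r-1}\right)^{1/2}.$$
This is false for large $r$.
\end{pf}

\section{Proofs of the main results}

\subsection{Averaging, after Burger and Sarnak}

Let $D\subset G$ consist of the elements that act on $X$ as some element of $\bG(\Q)\cap\bG(\R)^0$. In the same way we regard $\Gamma$ as a cocompact lattice of $G$. The group $D$ commensurates $\Gamma$, and it is dense in $G$ by real approximation.

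Let $H$ be $H_1$ or $H_2$. For $g\in D$, the group $\Lambda_g=H\cap g^{-1}\Gamma g$ is a cocompact lattice in $H$, and $\Lambda_g\bs X_H$ has a finite cover in common with $Y_g$. Finite covers induce injections in cohomology. So if $\omega$ is a closed form on $M$ with ${\rm Res}_{\bH}[\omega]=0$, then $j_g^*\omega$ is exact on $\Lambda_g\bs X_H$ for all $g\in D$. The coefficients of this form are the functions $h\mapsto\omega(\xi)(gh)$, for $\xi\in\W\fp_H$.

We need only the following weak form of the equidistribution argument of \cite{BS}.

\begin{lem}\label{avg}
Let $F$ be a continuous real function on $\Gamma\bs G$. If $h\mapsto F(gh)$ has nonnegative mean on $\Lambda_g\bs H$ for every $g\in D$, then $F$ has nonnegative mean on $\Gamma\bs G$.
\end{lem}

\begin{pf}
For $g\in D$, let $\mathcal T_gf(x)$ be the average of $f(\delta x)$ over the finite set of $\delta\in\Gamma\bs\Gamma g\Gamma$. Let $\mathcal C$ be the smallest uniformly closed convex set that contains $F$ and is stable under all the $\mathcal T_g$. Each $f\in\mathcal C$ satisfies the hypothesis of the lemma and has the same mean as $F$. It also inherits the bound of $F$ and its modulus of continuity under right translations. So $\mathcal C$ is compact, and it has a unique element $f$ of least $L^2$-norm.

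On a suitable finite cover, $\mathcal T_gf$ is an average of translates $f(\delta\,\cdot)$, all with the same normalized norm as $f$. Minimality gives $\mathcal T_gf=f$, and strict convexity of the norm then shows that all these translates equal $f$. Thus $f$ is left $D$-invariant, hence constant. This constant is the mean of $F$, and it is nonnegative.
\end{pf}

\begin{cor}[cf.\ Venkataramana \cite{Ve}]\label{venky}
Let $\omega$ be harmonic. If ${\rm Res}_{\bH_1}[\omega]=0$, then $\omega\wedge\Theta_1=0$. The same holds for $\bH_2$ and $\Theta_2$.
\end{cor}

\begin{pf}
Let $\eta$ be a closed form on $M$ with $\deg\omega+\deg\eta=\dim X_{H_1}$, and let $\xi$ generate the top exterior power of $\fp_{H_1}$. By Stokes' formula, the function $F=(\omega\wedge\eta)(\xi)$ has mean zero along each of the orbits in Lemma \ref{avg}. Applying the lemma to $\pm{\rm Re}\,F$ and $\pm{\rm Im}\,F$ gives $\int_{\Gamma\bs G}F=0$. After averaging $\xi$ over $K$, this reads $\int_M\omega\wedge\eta\wedge\Theta_1=0$. By Poincar\'e duality, $\omega\wedge\Theta_1$ is exact. It is also harmonic, because its coefficients are coefficients of $\omega$. So it is zero.
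\end{pf}

\subsection{Virtual restriction}

\noindent{\it Proof of the first point of Theorem \ref{opq}.}
Let $\omega$ be a harmonic form of degree $k\le p+q-4$ on $M$ whose two virtual restrictions vanish. Its $K$-types are among those of Lemma \ref{list}. By Corollary \ref{venky} and the last assertion of that lemma, none of them is exceptional.

Suppose that $\omega$ has a $K$-type $V_i$ with $i\ge1$, and take $i$ maximal. Put $H=H_1$. By (\ref{hw}), there is a monomial $\zeta$ of degree $k-pi$ in the $X_{a\nu}$, $\nu>2i$, such that
$$u=\omega(e_i\wedge\zeta)\ne0 .$$
Since $k-pi\le q-2i-2$, some index $\nu>2i$ does not appear in $\zeta$. After applying a signed permutation in $SO(q-2i)$, we may assume that this index is $q$. Then $e_i\wedge\zeta\in\W^k\fp_H$. Moreover $Z_iu=pi\,u$. As $i$ is maximal, the only eigenvectors of $Z_i$ with this eigenvalue in the image of $\omega$ are the highest weight vectors of type $V_i$. So $u$ is such a vector, and $\Omega u=0$.

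For $g\in D$ and $h\in H$, put $u_g(h)=u(gh)$. This function is a coefficient of the exact form $j_g^*\omega$, so it is orthogonal to $\ker\Omega_H$. It is also a coefficient of a closed form of degree $pi$. Indeed, let $\omega_0:\W^{pi}\fp\to V_i\to C^\infty(\Gamma\bs G)$ be the $K$-map that sends $e_i$ to $u$. The form $\omega_0$ is harmonic, hence closed, and $u_g=(j_g^*\omega_0)(e_i)$. Proposition \ref{explicit}, with $n=q-1$, now shows that
$$F=-{\rm Re}(\bar u\,\Omega_Hu)-(p+q-2i-2)|u|^2$$
satisfies the hypothesis of Lemma \ref{avg}. That lemma and Proposition \ref{ray} give
$$\frac{pi(i+1)}{2p+q}\ \ge\ p+q-2i-2 .$$
But $pi\le p+q-4$. So the left side is less than $i+1$, while the right side is at least $(p-2)i+2\ge i+2$. This contradiction excludes the types $V_i$ with $i\ge1$. The same argument with $H_2$ excludes the nontrivial types of the second kind.

The coefficients of $\omega$ are now harmonic functions on $M$, hence constants. So $\omega$ is an invariant form. Its restrictions to $X_{H_1}$ and $X_{H_2}$ are invariant, hence harmonic, and exact on a compact quotient. They therefore vanish. By $K$-invariance, $\omega$ vanishes on $\R^p\otimes E$ and on $E'\otimes\R^q$ for all hyperplanes $E\subset\R^q$ and $E'\subset\R^p$. By Cauchy's formula \cite{Fu}, the $GL_p(\R)\times GL_q(\R)$-module $\W^k\fp$ is generated by the monomials $\bigwedge_{(a,\nu)\in\lambda}X_{a\nu}$, where $\lambda\subset p\times q$ is a Young diagram with $k$ boxes. As $k<p+q-1$, each such diagram misses the last row or the last column. Thus $\omega$ kills all the translates of these monomials, and $\omega=0$.~$\Box$

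\bigskip
\noindent{\it Proof of the restriction statements of Theorem \ref{herm}.}
For $U(p,q)$, combine Corollary \ref{venky} with Lemma \ref{U}. For $O(2,n)$, formula (\ref{theta}) shows that $\Theta_1$ is a nonzero multiple of the K\"ahler form $\sum_\nu X_{1\nu}\wedge X_{2\nu}$. Multiplication by this form is injective in degrees $k\le n-1$, so Corollary \ref{venky} again concludes.~$\Box$

\subsection{Cup-product with $[Sh^0\bH]$}

We first show that tubes of any width can be embedded. This separability argument is standard (see \cite{BEns}). Choose an embedding $\bG\subset GL_N$ with $\Gamma\subset GL_N(\mathbb Z)$, and put
$$\Gamma_m=\Lambda\cdot\ker\big(\Gamma\to GL_N(\mathbb Z/m!\,\mathbb Z)\big),\qquad\mbox{where }\Lambda=\Gamma\cap\bH(\Q).$$
These congruence subgroups decrease with $m$. Their intersection is $\Lambda$, since an element of it satisfies the equations of $\bH$ modulo every integer. Fix $r>0$. As $\Lambda\bs X_H$ is compact, the elements $\gamma\in\Gamma$ with ${\rm dist}(\gamma X_H,X_H)\le2r$ form finitely many double cosets $\Lambda\gamma\Lambda$. For large $m$, only the trivial one meets $\Gamma_m$. The tube of radius $r$ around $Y=\Lambda\bs X_H$ then embeds in $\Gamma_m\bs X$.

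\bigskip
\noindent{\it Proof of the second point of Theorem \ref{opq}.}
Take $r$ as in Proposition \ref{tube}, and $\Gamma'=\Gamma_m$ with $m$ large. For $\bH_2$, exchange $p$ and $q$.~$\Box$

\bigskip
\noindent{\it End of the proof of Theorem \ref{herm}.}
By symmetry we may take $\bH=\bH_1$. Choose $m$ so that $Y$ embeds in $\Gamma_m\bs X$. For a harmonic $k$-form $\alpha\ne0$ on $Y$, the self-intersection formula gives $j^*j_*[\alpha]=[\alpha\wedge e]$, where $e$ is the Euler form of the normal bundle. The form $e$ is invariant, so $\alpha\wedge e$ is harmonic, and it suffices to show that it is nonzero.

The normal bundle has the curvature of the homogeneous bundle with fibre $\mathbb F^p$. In the unitary case, Lemma \ref{U} for the group $SU(p,q-1)$ therefore gives $\alpha\wedge e\ne0$ when $k<q-1$. For $O(2,n)$, the form $e$ is a nonzero multiple of the K\"ahler form of $Y$, which has complex dimension $n-1$. Hence $\alpha\wedge e\neq0$ when $k\le n-2$.~$\Box$

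\section{Scope of the method}

Arithmetic enters the proof of Theorem \ref{opq} in only two ways: through the density of $D$, and through the existence of coverings with wide tubes. The estimates of \S\S3--5 hold for all cocompact lattices. For $O(1,n)$ the gaps of \S3 fail for general lattices, and one needs arithmetic information on the spectrum, as in \cite{BIRMN}. We have not considered the further results of \cite{B} on strongly primitive components, cup-products of two classes, the embedding $O(p,q)\subset U(p,q)$, or isotropic groups.

\end{document}
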